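\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,lmodern,hyperref}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{One more electron: a short proof of the edge limits of the
  one-dimensional jellium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Chafaï, García-Zelada, and Jung proved that the right-most particles of an
  unconfined one-dimensional jellium converge in law, for three families of
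  backgrounds. We deduce their three theorems from one inequality. In the
  ordered description of the gas, appending an $m$-th particle on the left
  changes the law of the $k$ right-most ones by $O(m^{-2})$ in total
  variation. The constant depends only on $k$ and on the excess charge. The
  proof consists of two short inductions on iterated integrals. It also gives
  convergence in total variation, and two extensions that these authors
  expected to hold.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Wigner's jellium \cite{Wigner} is a gas of electrons in a fixed cloud of
positive charge. On the line, and for a uniform cloud, its partition function
was computed by Baxter \cite{Baxter}, and its crystalline order was established
by Kunz \cite{Kunz} and by Aizenman and Martin \cite{AM}. Ducatez
\cite{Ducatez} used the Birkhoff\,--\,Hopf theorem to prove decay of
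correlations for a gas in a box whose background density is bounded above and
away from zero. The extreme particle in a quadratic field was studied by Dhar,
Kundu, Majumdar, Sabhapandit, and Schehr \cite{DKMSS}.

Chafaï, García-Zelada, and Jung \cite{CGJ} let the electrons leave the cloud,
and found the limiting point process at its edge in three regimes. Their proof
is the only one we know. It develops stochastic domination for variables
conditioned to be ordered, and uses it to construct the infinite gas. It then
compares the jellium with this gas by a separate argument in each regime, one
of which also requires control of the left-most particle.

Here we bound directly the effect of adding one particle. The bound is summable
and does not depend on the shape of the background. The existence of the limit
and the convergence to it then follow together, in all three regimes, by an
exchange of limits. No stochastic domination is needed, and no result of
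\cite{CGJ} is used. We do keep from that paper the reduction to ordered
variables, the idea of truncating them at a fixed rank, the role of the
half-well as a reference case, and the derivation of the tails.

The model is as follows. Fix an inverse temperature $\beta>0$, a background
charge $\alpha>n-1$, and a probability density $\rho$ on $\dR$ with a finite
first moment. The positions of the $n$ electrons have a joint density
proportional to $\ee^{-\beta H_n}$, where
\[
  H_n(x_1,\dots,x_n)=-\frac12\sum_{i<j}|x_i-x_j|
  +\frac\alpha2\sum_{i=1}^n\int|x_i-s|\rho(s)\,\dd s.
\]
Let $X^{(n)}_{(1)}>\dots>X^{(n)}_{(n)}$ be these positions in decreasing order.
Following Baxter, we note that if $x_1>\dots>x_n$, then
$-\frac12\sum_{i<j}|x_i-x_j|=\sum_i(i-\frac{n+1}2)x_i$. On this set $H_n$ is
therefore equal, up to a constant, to $\sum_i((i-1)x_i+W_n(x_i))$, where
\begin{equation}\label{eq:Wn}
  W_n(0)=0,\qquad
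  W_n'(x)=\lambda_n-\alpha\int_x^\infty\rho(s)\,\dd s,\qquad
  \lambda_n=\frac{\alpha-(n-1)}2.
\end{equation}

More generally, to a potential $W:\dR\to(-\infty,\infty]$ we attach the weights
\[
  f_i(x)=\ee^{-\beta((i-1)x+W(x))},\qquad i\geq1.
\]
When $f_1,\dots,f_m$ have finite nonzero integrals, let $Q^W_m$ be the
probability measure with density proportional to
\[
  f_1(x_1)\cdots f_m(x_m)\ind_{x_1>\dots>x_m},
\]
and let $Q^W_{m,k}$ be the law of $(x_1,\dots,x_k)$ under $Q^W_m$. Equivalently,
if the $Y_i$ are independent with densities proportional to $f_i$, then
\[
  Q^W_{m,k}=\mathrm{Law}(Y_1,\dots,Y_k\mid Y_1>\dots>Y_m).
\]
We call $W$ \emph{$n$-admissible} if it is real-valued and of class $C^1$, and
$f_1,\dots,f_n$ are integrable. The derivative in \eqref{eq:Wn} is continuous
and non-decreasing, with limits $-(n-1)-\lambda_n$ and $\lambda_n>0$. Hence
$W_n$ is convex and $n$-admissible, and
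\begin{equation}\label{eq:law}
  \mathrm{Law}\bigl(X^{(n)}_{(1)},\dots,X^{(n)}_{(k)}\bigr)=Q^{W_n}_{n,k}.
\end{equation}
We write $x^\pm=\max(\pm x,0)$. The total variation distance $\tv(\mu,\nu)$ is
the supremum of $|\int F\,\dd\mu-\int F\,\dd\nu|$ over continuous functions $F$
with values in $[0,1]$.

\subsection*{Structure of the paper}

\begin{itemize}
\item Section \ref{sec:results} contains the edge limits (Theorem
  \ref{th:edge}), the two general statements behind them (Theorems
  \ref{th:trunc} and \ref{th:general}), and the tails (Corollary
  \ref{cor:tail}).
\item Section \ref{sec:proofs} contains the proofs of the theorems. The
  inequality is proved in Section \ref{sec:one}, and the limits are taken in
  Section \ref{sec:limits}.
\item Appendix \ref{sec:tail} derives the corollary.
\end{itemize}

\section{Main results}\label{sec:results}

The background, now written $\alpha_n\rho_n$, depends on $n$, while $\beta$
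stays fixed. The first statement gathers Theorems 2.1, 2.4, and 2.6 of
\cite{CGJ}, with convergence in total variation in place of weak convergence.

\begin{theorem}[Edge limits in the three regimes]\label{th:edge}
  Assume one of the following.
  \begin{itemize}
  \item[(A)] $\alpha_n-(n-1)=2\lambda\in(0,\infty)$ and $\rho_n$ is uniform on
    $[-\alpha_n,0]$. In this case set
    \[
      W(x)=\lambda x+\frac{(x^-)^2}2.
    \]
  \item[(B)] $\alpha_n-(n-1)\to\infty$ and, for a fixed $\gamma>1$,
    \[
      \alpha_n\rho_n(x)=\ind_{[-\frac{\alpha_n+n}2,0]}(x)
      +(\gamma-1)x^{\gamma-2}
      \ind_{(0,(\frac{\alpha_n-n}2)^{1/(\gamma-1)}]}(x).
    \]
    In this case set
    \[
      W(x)=\frac x2+\frac{(x^-)^2}2+\frac{(x^+)^\gamma}\gamma.
    \]
  \item[(C)] $\alpha_n-(n-1)\to2\lambda\in(0,\infty)$ and $\rho_n=\rho$ is
    fixed, with a support that lies in $(-\infty,0]$ and contains $0$. In this
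    case let $W$ be the half-well, $W(x)=\lambda x$ for $x\geq0$ and
    $W(x)=\infty$ for $x<0$.
  \end{itemize}
  Then for each $k\geq1$ there is a probability measure $\Gamma_k$ on $\dR^k$
  such that, in total variation,
  \[
    \lim_{n\to\infty}\mathrm{Law}\bigl(X^{(n)}_{(1)},\dots,X^{(n)}_{(k)}\bigr)
    =\lim_{n\to\infty}Q^W_{n,k}=\Gamma_k.
  \]
  In case \textup{(C)}, with $Z_1,Z_2,\dots$ independent standard exponential
  variables,
  \begin{equation}\label{eq:renyi}
    \Gamma_k=\mathrm{Law}\Bigl(\Bigl(\frac2\beta\sum_{i=j}^\infty
    \frac{Z_i}{i(2\lambda-1+i)}\Bigr)_{1\leq j\leq k}\Bigr).
  \end{equation}
\end{theorem}

The heart of the matter is the following bound, which needs no convexity and
does not involve $\beta$.

\begin{theorem}[Truncation inequality]\label{th:trunc}
  If $W$ is $n$-admissible and $W'\leq\Lambda$ for some $\Lambda>0$, then for
  all $1\leq k\leq m\leq n$,
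  \[
    \tv\bigl(Q^W_{n,k},Q^W_{m,k}\bigr)\leq\frac{k(k-1+2\Lambda)}m.
  \]
\end{theorem}

For the jellium we may take $\Lambda=\lambda_n$, and the bound becomes
$k(k+\alpha-n)/m$ for every $\rho$. It reduces the problem to a fixed number of
particles, where pointwise convergence of the potentials is enough.

\begin{theorem}[Edge limit for converging potentials]\label{th:general}
  Let $W_n$ be any potentials, defined for $n$ large, such that
  \begin{itemize}
  \item $W_n$ is convex and $n$-admissible, $W_n(0)=0$, and
    $W_n'(0)\to\lambda\in(0,\infty)$;
  \item $W_n$ converges pointwise to some $W:\dR\to(-\infty,\infty]$;
  \item $W$ is finite on $[0,\infty)$, and $W(x)/|x|\to\infty$ as
    $x\to-\infty$.
  \end{itemize}
  Then for each $k\geq1$, the sequences $Q^{W_n}_{n,k}$ and $Q^W_{n,k}$
  converge in total variation to the same probability measure $\Gamma_k$.
\end{theorem}

\begin{remark}[Other backgrounds]
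  After their Theorem 2.1, the authors of \cite{CGJ} suggest that (A) can be
  weakened in two ways: to $\alpha_n-(n-1)\to2\lambda$, and to backgrounds
  $\alpha_n\rho_n$ on $(-\infty,0]$ that converge vaguely to the Lebesgue
  measure of this half-line. Theorem \ref{th:general} allows both at once.
  Indeed \eqref{eq:Wn} then gives $W_n'(0)=\lambda_n\to\lambda$ and
  \[
    W_n(x)=\lambda_nx+\int_{-\infty}^0(s-x)^+\alpha_n\rho_n(s)\,\dd s
    \longrightarrow\lambda x+\frac{(x^-)^2}2.
  \]
\end{remark}

Lastly we recover \cite[Corollary 2.8]{CGJ}, on the right-most particle.

\begin{corollary}[Right tail]\label{cor:tail}
  In the setting of Theorem \ref{th:edge}, the limit
  $p(t)=\lim_{n}\dP(X^{(n)}_{(1)}>t)$ exists for every $t$. As $t\to\infty$,
  \begin{itemize}
  \item $\log p(t)\sim-\beta\lambda t$ in cases \textup{(A)} and \textup{(C)};
  \item $\log p(t)\sim-\beta t^\gamma/\gamma$ in case \textup{(B)}.
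  \end{itemize}
\end{corollary}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Adding one particle}\label{sec:one}

In this subsection $W$ is a fixed $n$-admissible potential, and $\dE_m$ is the
expectation under $Q^W_m$. Set $I_0=1$ and, for $1\leq m\leq n$,
\[
  I_m(y)=\int_y^\infty f_m(x)I_{m-1}(x)\,\dd x
  =\int_{x_1>\dots>x_m>y}\ \prod_{i=1}^mf_i(x_i)\,\dd x_i.
\]
For $m\geq1$ the function $I_m$ is positive, bounded, of class $C^1$, and tends
to $0$ at $+\infty$. Define $r_0=0$ and
\[
  r_m=-\frac{I_m'}{I_m}=\frac{f_mI_{m-1}}{I_m}>0,
  \qquad\text{and let}\qquad
  c_m(a)=\sum_{i=1}^m(i-1+a)=\frac{m(m-1+2a)}2.
\]
Thus $r_m(y)/\beta$ is the pressure that $m$ particles exert on a wall placed
at $y$ to their left. For the half-well of slope $a$, this pressure equals
$c_m(a)$ whenever $y\geq0$.

\begin{lemma}[Translation bounds]\label{le:shift}
  Let $1\leq m\leq n$.
  \begin{itemize}
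  \item[(i)] If $W'\leq\Lambda$ on $\dR$, then $r_m\leq\beta c_m(\Lambda)$.
  \item[(ii)] If $W'\geq\ell>0$ on $[0,\infty)$, then
    $\dE_m[x_1^+]\leq K(\ell):=\sum_{i\geq1}\frac1{\beta c_i(\ell)}<\infty$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Translate all the variables in the integral $I_m(y)$ by $s>0$. In case (i)
  this gives $I_m(y+s)\geq\ee^{-\beta c_m(\Lambda)s}I_m(y)$, and we let
  $s\to0$.

  In case (ii) it gives $I_i(y+s)\leq\ee^{-\beta c_i(\ell)s}I_i(y)$ for
  $y\geq0$ and $i\leq m$. Put $x_{m+1}=-\infty$. Under $Q_m^W$ and given
  $x_{i+1}=y$, the probability that $x_i>x$ is $I_i(x)/I_i(y)$ for $x\geq y$.
  Since $I_i(y)\geq I_i(y^+)$,
  \[
    \dE_m[x_i^+-x_{i+1}^+\mid x_{i+1}=y]
    =\int_0^\infty\frac{I_i(y^++s)}{I_i(y)}\,\dd s\leq\frac1{\beta c_i(\ell)}.
  \]
  Take expectations and sum over $i\leq m$.
\end{proof}

The key fact is that, in relative terms, the pressure grows with the number of
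particles at least as fast as it does in the half-well.

\begin{lemma}[Growth of the pressure]\label{le:key}
  Suppose that $W'\leq\Lambda$ with $\Lambda>0$, and write $c_m=c_m(\Lambda)$.
  Then
  \[
    r_m\leq\frac{c_m}{c_{m+1}}\,r_{m+1}\qquad\text{for }0\leq m<n.
  \]
\end{lemma}

\begin{proof}
  Both sides vanish for $m=0$. Let $m\geq1$, assume the inequality for $m-1$,
  and set $J(y)=\ee^{-\beta y}I_m(y)^2/I_{m-1}(y)$. As
  $f_{m+1}(y)=\ee^{-\beta y}f_m(y)$, we have
  \begin{equation}\label{eq:J}
    r_mJ=f_{m+1}I_m=-I_{m+1}'=r_{m+1}I_{m+1}.
  \end{equation}
  Lemma \ref{le:shift}(i), the induction hypothesis, and the identity
  $1+2c_m-c_{m-1}=c_{m+1}$ give
  \[
    -\frac{J'}J=\beta+2r_m-r_{m-1}
    \geq\frac{1+2c_m-c_{m-1}}{c_m}\,r_m=\frac{c_{m+1}}{c_m}\,r_m.
  \]
  By \eqref{eq:J}, this says that $-J'\geq-\frac{c_{m+1}}{c_m}I_{m+1}'$.
  Integrate over $[y,\infty)$, using $J\geq0$ and $I_{m+1}(\infty)=0$, to get
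  $J\geq\frac{c_{m+1}}{c_m}I_{m+1}$. This is the claim, since
  $J/I_{m+1}=r_{m+1}/r_m$ by \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trunc}]
  Let $F:\dR^k\to[0,1]$ be continuous, and define
  \begin{align*}
    u_m(y)&=\dE_m[F(x_1,\dots,x_k)\mid x_m>y],\qquad k\leq m\leq n,\\
    u_{k-1}(y)&=\dE_{k-1}[F(x_1,\dots,x_{k-1},y)\mid x_{k-1}>y],
  \end{align*}
  with $u_0=F$ when $k=1$. These functions are continuous with values in
  $[0,1]$. Integrating over $x_m$ last, we find for $k\leq m\leq n$
  \begin{equation}\label{eq:u}
    I_m(y)u_m(y)=-\int_y^\infty u_{m-1}I_m'.
  \end{equation}
  Let $\delta_m=u_m-u_{m-1}$. Differentiating \eqref{eq:u} gives
  $u_m'=r_m\delta_m$. For $k\leq m<n$, integrating by parts in \eqref{eq:u} at
  rank $m+1$ then gives
  \[
    I_{m+1}(y)\delta_{m+1}(y)=\int_y^\infty u_m'I_{m+1}
    =\int_y^\infty\delta_m\,r_mI_{m+1}.
  \]
  Since $\int_y^\infty r_{m+1}I_{m+1}=I_{m+1}(y)$, Lemma \ref{le:key} yields
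  \[
    \|\delta_{m+1}\|_\infty\leq\frac{c_m}{c_{m+1}}\|\delta_m\|_\infty.
  \]
  As $\|\delta_k\|_\infty\leq1$, we obtain $\|\delta_i\|_\infty\leq c_k/c_i$
  for $k\leq i\leq n$. Let $y\to-\infty$ and use $c_i\geq i(i-1)/2$:
  \[
    |\dE_nF-\dE_mF|\leq\sum_{i>m}\frac{c_k}{c_i}\leq\frac{2c_k}m
    =\frac{k(k-1+2\Lambda)}m.\qedhere
  \]
\end{proof}

\begin{remark}[A death process]
  The relation $u_m'=r_m(u_m-u_{m-1})$ is the backward equation of a pure death
  process, namely the number of particles to the right of $y$. Viewing the
  charge as a process in the space variable is classical, see \cite{AM}. So is
  the control of a weighted discrete gradient such as $c_m\delta_m$ for
  birth\,--\,death processes, see \cite{CJ} and the work of M.-F. Chen cited
  there. The numbers $c_m$ are the death rates of the lines of descent in the
  coalescent with mutation parameter $2\Lambda$, see \cite{Tavare}. We have not
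  seen Lemma \ref{le:key} or Theorem \ref{th:trunc} elsewhere.
\end{remark}

\subsection{Proofs of Theorems \ref{th:general} and \ref{th:edge}}
\label{sec:limits}

\begin{proof}[Proof of Theorem \ref{th:general}]
  We may assume that $\lambda/2\leq W_n'(0)\leq2\lambda$ for all $n$. By
  convexity $W_n(x)\geq W_n'(0)x$, and hence $W(x)\geq\lambda x$.

  \emph{Step 1: a fixed number of particles.} Fix $i\geq1$. The convex function
  $V_n(x)=(i-1)x+W_n(x)$ vanishes at $0$, and its pointwise limit tends to
  $\infty$ at $\pm\infty$. So there is $R>0$ such that $V_n(\pm R)\geq1$ for
  $n$ large. Then $V_n(x)\geq|x|/R$ for $|x|\geq R$, while
  $V_n\geq-(i-1+2\lambda)R$ on $[-R,R]$. By dominated convergence,
  $\ee^{-\beta V_n}$ converges in $\mathrm{L}^1$ to the weight $f_i$ of $W$,
  which is positive on $[0,\infty)$. Hence, for every $m$, the measure $Q_m^W$
  is well defined and
  \begin{equation}\label{eq:fixed}
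    \tv\bigl(Q_m^{W_n},Q_m^W\bigr)\xrightarrow[n\to\infty]{}0.
  \end{equation}

  \emph{Step 2: uniform truncation.} We claim that there are numbers
  $\varepsilon_m\to0$ such that
  \begin{equation}\label{eq:unif}
    \tv\bigl(Q^{W_n}_{j,k},Q^{W_n}_{m,k}\bigr)\leq\varepsilon_m
    \qquad\text{whenever }k\leq m\leq j\leq n.
  \end{equation}
  If the $W_n'$ are uniformly bounded above, this is Theorem \ref{th:trunc}. In
  general, take $T>0$, and let $\widetilde W_n$ be equal to $W_n$ on
  $(-\infty,T]$ and to its tangent at $T$ on $[T,\infty)$. This potential is
  $n$-admissible, and
  \[
    \widetilde W_n'\leq W_n'(T)\leq
    \Lambda_T:=\sup_n\bigl(W_n(T+1)-W_n(T)\bigr)<\infty.
  \]
  For $j\leq n$, the measures $Q_j^{W_n}$ and $Q_j^{\widetilde W_n}$ agree once
  conditioned on $x_1\leq T$. By Lemma \ref{le:shift}(ii), each gives mass at
  most $K/T$ to $\{x_1>T\}$, where $K=K(\lambda/2)$. Their distance is
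  therefore at most $2K/T$. Theorem \ref{th:trunc} for $\widetilde W_n$ now
  gives \eqref{eq:unif} with
  \[
    \varepsilon_m=\inf_{T>0}
    \Bigl(\frac{4K}T+\frac{k(k-1+2\Lambda_T)}m\Bigr)\xrightarrow[m\to\infty]{}0.
  \]

  \emph{Step 3: exchange of limits.} Let $n\to\infty$ in \eqref{eq:unif} and
  use \eqref{eq:fixed}. This shows that $(Q^W_{m,k})_m$ is a Cauchy sequence in
  total variation, and that its limit $\Gamma_k$ lies within $\varepsilon_m$ of
  $Q^W_{m,k}$. Taking $j=n$ in \eqref{eq:unif} and using \eqref{eq:fixed}
  again, we get
  $\limsup_n\tv(Q^{W_n}_{n,k},\Gamma_k)\leq2\varepsilon_m$ for every $m\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:edge}]
  By \eqref{eq:law}, it suffices for the convergence to check the assumptions
  of Theorem \ref{th:general}. Formula \eqref{eq:Wn} reads, in the three cases,
  \begin{align*}
    \text{(A)}\quad W_n'(x)&=\lambda-\min(x^-,\alpha_n),\\
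    \text{(B)}\quad W_n'(x)&=\tfrac12-\min\bigl(x^-,\tfrac{\alpha_n+n}2\bigr)
      +\min\bigl((x^+)^{\gamma-1},\tfrac{\alpha_n-n}2\bigr),\\
    \text{(C)}\quad W_n(x)&=\lambda_nx
      +\alpha_n\int_{-\infty}^0(s-x)^+\rho(s)\,\dd s.
  \end{align*}
  Thus $W_n'(0)$ equals $\lambda$, $\frac12$, and $\lambda_n$ respectively. In
  cases (A) and (B), $W_n=W$ on any given compact set once $n$ is large. In
  case (C), the integral vanishes for $x\geq0$, and it is positive for $x<0$
  because $0$ is in the support of $\rho$. Since $\alpha_n\to\infty$, we have
  again $W_n\to W$ pointwise. The conditions on $W$ are clear, so Theorem
  \ref{th:general} applies.

  It remains to identify $\Gamma_k$ in case (C), by the change of variables of
  Rényi \cite{Renyi}. With $z_i=x_i-x_{i+1}$ for $i<m$ and $z_m=x_m$, we have
  $\sum_{i\leq m}(i-1+\lambda)x_i=\sum_{i\leq m}c_i(\lambda)z_i$. Under $Q_m^W$
  the $z_i$ are thus independent exponential variables with rates
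  $\beta c_i(\lambda)$. So $Q^W_{m,k}$ is the law of
  $\bigl(\sum_{i=j}^mZ_i/(\beta c_i(\lambda))\bigr)_{j\leq k}$. These sums
  converge almost surely as $m\to\infty$, because $K(\lambda)<\infty$, and
  \eqref{eq:renyi} follows.
\end{proof}

\appendix

\section{Tail asymptotics}\label{sec:tail}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
  Theorem \ref{th:edge} gives $p(t)=\Gamma_1((t,\infty))$. Let
  $W^*(x)=W(x)+x$, whose weights are $f_2,f_3,\dots$ Then $Q^W_{n+1,1}$ has a
  density proportional to $f_1G_n$, where $G_n$ is the distribution function of
  $Q^{W^*}_{n,1}$. By Theorem \ref{th:general} for the potentials
  $W_{n+1}(x)+x$, the functions $G_n$ converge uniformly to a distribution
  function $G$. Hence $\Gamma_1$ has density $f_1G/\int f_1G$. Since
  $G(x)\to1$ as $x\to\infty$, there is $C>0$ such that
  \[
    p(t)\sim C\int_t^\infty\ee^{-\beta W(x)}\,\dd x.
  \]
  In cases (A) and (C), the integral equals
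  $\ee^{-\beta\lambda t}/(\beta\lambda)$ for $t\geq0$. In case (B) we have
  $W'\geq\frac12$ on $[0,\infty)$, so for $t\geq0$ it lies between
  $\ee^{-\beta W(t+1)}$ and $\frac2\beta\ee^{-\beta W(t)}$. Both $W(t)$ and
  $W(t+1)$ are equivalent to $t^\gamma/\gamma$, which ends the proof.
\end{proof}

\end{document}
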